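# Stability of forced Rossby waves: from onset to the Rhines scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the traveling waves that saturate the long-wave instability of Kolmogorov flow in the two-dimensional Navier–Stokes equations on the $\beta$-plane, without drag, for Reynolds numbers slightly above $\sqrt2$. Frisch, Legras and Villone predicted from an amplitude equation that the $\beta$-effect can stop the inverse cascade in this problem. We prove, for the Navier–Stokes equations themselves and for arbitrarily small $\beta>0$, that every sufficiently long torus carries asymptotically stable waves whose wavelength is bounded independently of the torus. We also determine the stability boundary of the nearly sinusoidal waves in terms of two explicit indices. For small $\beta$, the upper edge of their stable band is, to leading order, the wavenumber $(2\beta/3U)^{1/2}$, where $U$ is the root mean square velocity of the wave. The Rhines scale thus appears as a stability threshold, through a mechanism absent from the amplitude equation.

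## 1. Introduction

We consider periodic traveling waves, or *Rossby wave trains*, of the forced Navier–Stokes equations on the $\beta$-plane,

$$\partial_t\Delta\psi+J(\psi,\Delta\psi)+\beta\,\partial_x\psi=\nu\Delta^2\psi-\nu\cos y. \tag{1.1}$$

Here $(-\psi_y,\psi_x)$ is the velocity, $J(f,g)=f_xg_y-f_yg_x$, $1/\nu$ is the Reynolds number, and $\beta>0$ is the gradient of the Coriolis parameter. The stream function $\psi$ has zero mean, period $2\pi$ in $y$ and period $L$ in $x$. We seek results valid for arbitrarily large $L$.

The Kolmogorov flow $\psi=\cos y$ solves (1.1). For $\beta=0$ and $\nu<1/\sqrt2$ it is unstable to long waves. The resulting structures are observed to merge until they reach the size of the domain, which makes this flow a basic model of the inverse cascade. Whether the $\beta$-effect alone can hold a flow at a finite scale, and at which scale, is a classical question of geophysical fluid dynamics.

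Our first goal is to prove that (1.1) has stable states of this kind. Our second is to locate the wavelengths at which they lose stability.

### 1.1. Summary of previous work

**1.1.1. The laminar flow.** For $\beta=0$, the threshold $\nu=1/\sqrt2$ is due to Meshalkin and Sinai [MS], and secondary flows were constructed by Yudovich [Y]. Long-wave instability of general periodic shear flows was proved in [CDMV]. Chen, Dai, Wang and Wang [CDWW] recently extended that analysis to the $\beta$-plane, showing that $\beta$ stabilizes the longest waves and leaves an intermediate band unstable. Their result concerns the linearization about the laminar flow, and does not address the states that replace it.

**1.1.2. The $\beta$-Cahn–Hilliard equation.** Near threshold, the large-scale velocity $v$ formally obeys

$$v_t+\beta\partial_x^{-1}v=\partial_x^2\Big(\tfrac{2\sqrt2}{3}v^3-\tfrac{\varepsilon^2}{\sqrt2}v-\tfrac{3}{\sqrt2}v_{xx}\Big),\qquad \varepsilon^2:=\sqrt2\Big(\frac1{2\nu}-\nu\Big). \tag{1.2}$$

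This was derived in [N, Si] for $\beta=0$, and by Frisch, Legras and Villone [FLV] for $\beta\ne0$. On a fixed domain and for strong dispersion, [FLV] obtained a resonant-interaction system with several attracting single-mode states. For weak dispersion, Legras, Villone and Frisch [LVF, LV] found stable trains of kinks.

These studies are the closest to ours. They are formal and numerical, and concern (1.2). We know of no earlier proof that (1.1) has stable wave trains on arbitrarily long domains.

**1.1.3. The Rhines scale.** By comparing the speed of Rossby waves with a fluid speed $U$, Rhines [R] argued that the cascade nearly stops at the wavenumber $(\beta/2U)^{1/2}$. The role of this scale in forced flows is disputed [LVF, SDG].

### 1.2. Description of main results

For a wavenumber $k>0$, set

$$w=\frac\beta k,\qquad c=\frac\beta{k^2},\qquad a^2=\varepsilon^2-3k^2-2w^2 .$$

Thus $w$ and $c$ are the frequency and speed of a linear Rossby wave. Fix $\eta\in(0,1)$. We call $(\nu,\beta,k)$ *admissible* if

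$$0<\varepsilon\le\delta,\qquad c\ge\varepsilon^3/\delta,\qquad a^2\ge\eta\varepsilon^2, \tag{1.3}$$

where $\delta$ is small in terms of $\eta$. The second condition keeps the waves nearly sinusoidal. The third keeps $k$ inside the linearly unstable band.

Throughout, $o(1)$ denotes a quantity tending to zero with $\delta$, uniformly under (1.3). Implicit constants may depend on $\eta$. Brackets $\langle\cdot\rangle$ denote the average in $y$.

**1.2.1. Existence and stability near onset.**

**Theorem 1.1** (Existence). *For $\delta$ small and all admissible parameters, (1.1) has a smooth solution $\psi=\Psi(\theta,y)$, $\theta=kx+\omega t$, which is $2\pi$-periodic in $\theta$ and $y$ and satisfies*

$$\omega=w(1+o(1)),\qquad \langle\psi_x\rangle=a\cos\theta+o(\varepsilon),\qquad \psi-\langle\psi\rangle=\cos y+O(\varepsilon).$$

Let $\mathbb T_N$ be the torus with $L=2\pi N/k$, and linearize about the wave in the co-moving frame. We call the wave *stable* on $\mathbb T_N$ if the translation eigenvalue $0$ is algebraically simple and all other eigenvalues have negative real part. We call it *unstable* if some eigenvalue has positive real part.

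In the co-moving frame, (1.1) is a semilinear parabolic equation and the translates of the wave form a circle of equilibria. Stability therefore implies that every solution starting $H^2$-close to the wave converges exponentially to a translate [H, §5.1], [PSZ, Thm. 2.1].

Define the indices

$$\Gamma=\frac{a^2-(\sqrt3\,k-\sqrt2\,w)^2}{\varepsilon^2},\qquad D=\frac{2c^2}{a^2}-\frac94+\frac{3k^2}{a^2}-\frac{18k^4}{a^4}. \tag{1.4}$$

**Theorem 1.2** (Stability conditions). *For $\delta$ small, the waves constructed in Theorem 1.1 satisfy the following.*

1. *If $\Gamma\ge\eta$ and $D\ge\eta$, the wave is stable on $\mathbb T_N$ for every $N\ge1$.*
2. *If $\Gamma\le-\eta$ or $D\le-\eta$, the wave is unstable on $\mathbb T_N$ for all large $N$.*

**1.2.2. The limit $\beta\to0$.** In both corollaries, the Reynolds number may be held fixed while $\beta\to0$.

**Corollary 1.3** (Stabilization by arbitrarily small $\beta$). *There is $\varepsilon_0>0$ such that, whenever $0<\varepsilon\le\varepsilon_0$, $0<\beta\le\varepsilon^2/100$ and $L\ge2\pi\varepsilon/\beta$, equation (1.1) has an orbitally asymptotically stable traveling wave with wavenumber in $[3\beta/\varepsilon,4\beta/\varepsilon]$.*

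**Corollary 1.4** (The Rhines threshold). *Given $\eta\in(0,1/4)$, there is $\varepsilon_0>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$ and $0<\beta\le\varepsilon_0\varepsilon^3$, and put*

$$U=\varepsilon/\sqrt2,\qquad k_R=\big(2\beta/3U\big)^{1/2}.$$

*Then the wave is stable on every $\mathbb T_N$ if*

$$(2+\eta)\beta/\varepsilon\le k\le(1-\eta)k_R .$$

*It is unstable for all large $N$ if $(1+\eta)k_R\le k\le k_R/\eta$, or if $(\sqrt2+\eta)\beta/\varepsilon\le k\le(2-\eta)\beta/\varepsilon$.*

For $k$ comparable to $k_R$, $U$ is to leading order the root mean square of $\langle\psi_x\rangle$. Sideband stability then means that the wave travels faster than $\frac32U$.

### 1.3. Discussion and open problems

The index $\Gamma$ measures the competition between the wave and the most unstable linear mode, as in the resonant-interaction theory of [FLV].

The index $D$ is a phase diffusion coefficient of Eckhaus–Benjamin–Feir type (see [SD]). Its first two terms come from competing nonlinear frequency shifts. The term $-9/4$ is produced by the third harmonic. The term $2c^2/a^2$ is produced by the delay with which the small scales respond to the wave.

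Equation (1.2) neglects this delay. Without the delay term, (1.4) would give $D\le-17/8$, so that all these waves would be unstable on long domains.

Our results have three limitations.

- They are local, and do not identify the state reached from general data.
- They do not cover waves with $c\lesssim\varepsilon^3$, including the kink trains of [LVF]. Thus $k_R$ bounds the stable band of nearly sinusoidal waves, and other stable states may exist.
- The period in $y$ is that of the force, as in [MS]. Disturbances that are long in both directions can change even the linear threshold [MY].

It would be interesting to remove any of these.

### 1.4. Plan of the paper

In Section 2 we eliminate the small scales and construct the waves. In Section 3.1 we reduce the spectral problem to a scalar equation in Fourier space, following the Lyapunov–Schmidt approach to sideband stability of [Mi].

Section 3.2 confines possible unstable eigenvalues to a neighborhood of the translation mode. This is delicate for small $\beta$, since short disturbances may be amplified by an arbitrarily large factor during part of each period. We control them with exponential weights in the manner of Agmon [A].

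Section 3.3 computes $D$ and completes the proofs. The linear eddy viscosity is computed in Appendix A.

## 2. Existence of Rossby wave trains

### 2.1. Elimination of the small scales

Write $\chi=\Pi\psi:=\psi-\langle\psi\rangle$ and $v=\langle\psi_x\rangle$. Then (1.1) becomes

$$v_t+\beta\partial_x^{-1}v=\nu v_{xx}+\partial_x\langle\chi_x\chi_y\rangle, \tag{2.1}$$

$$\Delta\chi_t+\Pi J(\psi,\Delta\psi)+\beta\chi_x=\nu\Delta^2\chi-\nu\cos y. \tag{2.2}$$

We represent functions as $e^{i\kappa x+st}\varphi(\theta,y)$, so that $\partial_x=i\kappa+k\partial_\theta$ and $\partial_t=s+\omega\partial_\theta$. For $\varphi=\sum\varphi_n(y)e^{in\theta}$, let

$$\|\varphi\|_\alpha=\sum_n(1+|n|)e^{\alpha|n|}\|\varphi_n\|_{L^2_y},\qquad 0\le\alpha\le10 .$$

We start with $\alpha=10$, and lower $\alpha$ slightly whenever a $\theta$-derivative is lost. In this subsection, $\nu\in[0.7,1]$ and $k,\omega,\beta\in[-1,1]$ are independent parameters.

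On functions with $\langle\varphi\rangle=0$, the linearization of (2.2) in $\chi$ at the Kolmogorov flow is

$$\mathcal L\varphi=\partial_t\Delta\varphi+\Pi\big[\sin y\,\partial_x(\Delta+1)\varphi\big]+\beta\varphi_x-\nu\Delta^2\varphi .$$

**Lemma 2.1.** *For real $\kappa$ and $\operatorname{Re}s\ge-1/10$, the operator $\mathcal L$ is invertible, and uniformly in all parameters*

$$\|\Delta\varphi\|_\alpha+\|\partial_t\varphi\|_\alpha\lesssim\|\Delta^{-1}\mathcal L\varphi\|_\alpha. \tag{2.3}$$

*Proof.* The operator acts on each $\theta$-mode separately. On one mode, $\|\nabla\varphi\|\le\|\Delta\varphi\|$ in $L^2_y$, because $\langle\varphi\rangle=0$. Integration by parts gives

$$-\operatorname{Re}(\mathcal L\varphi,\varphi)\ge\nu\|\Delta\varphi\|^2+\operatorname{Re}s\,\|\nabla\varphi\|^2-\|\varphi_x\|\|\varphi_y\|\ge\tfrac1{10}\|\Delta\varphi\|^2 .$$

The Lax–Milgram lemma gives invertibility and the bound on $\Delta\varphi$. The equation then bounds $\partial_t\varphi$. ∎

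Between the norms in (2.3), adding an imaginary part to $\kappa$ changes $\mathcal L$ by $O(|\operatorname{Im}\kappa|)$. Hence the inverse is holomorphic and uniformly bounded for $|\operatorname{Im}\kappa|\le c_0$, $\operatorname{Re}s\ge-1/10$. Here and below, $c_0$ denotes a small positive constant.

The nonlinearity has the form

$$J(\psi,\Delta\psi)=(\partial_y^2-\partial_x^2)(\psi_x\psi_y)+\partial_x\partial_y(\psi_x^2-\psi_y^2). \tag{2.4}$$

Also, $\sup_y|\nabla\chi_n|\lesssim\|\Delta\chi_n\|_{L^2_y}$. For $v=V(\theta)$ with $\|V\|_\alpha$ small, the contraction principle therefore solves (2.2), giving $\chi=\cos y+O(\|V\|_\alpha)$ analytic in $V$. Set

$$\mathcal G(V)=\langle\chi_\theta\chi_y\rangle .$$

Next, perturb $v$ by $e^{i\kappa x+st}$. By (2.3), (2.4) and a Neumann series, the linearization of (2.2) has a unique solution $e^{i\kappa x+st}\varphi$, uniformly bounded in the norm (2.3). The stress $\langle\chi_x\chi_y\rangle$ changes by $e^{i\kappa x+st}f(\theta;\kappa,s)$, where

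$$f=\kappa f^1+kf^2,\qquad f^1=i\langle\varphi\chi_y\rangle,\qquad f^2=\langle\varphi_\theta\chi_y-\varphi\chi_{\theta y}\rangle. \tag{2.5}$$

**Lemma 2.2.** *These objects have the following properties.*

(a) *$\mathcal G$ is analytic and odd in $V$, and smooth in $(k,\omega,\beta,\nu)$. The functions $f,f^1,f^2$ are analytic and even in $V$, and holomorphic in $(\kappa,s)$, and $f$ is uniformly bounded. For $|\kappa|\le1$, the functions $f^1,f^2$ and their parameter derivatives are $O((1+|s|)^{-1})$.*

(b) *If $\omega=\beta=0$ and $V$ is even in $\theta$, then $\mathcal G(V)$ and $f^2(\cdot\,;0,s)$ are odd in $\theta$.*

(c) *Let $\mu(V)=-\nu^3/\big(2(\nu^2+V^2)^2\big)$. If $k=\beta=0$, then*

$$\mathcal G=\mu(V)V'+\omega\Big[\frac{V''}{2\nu^2}-\frac{2V^2V''+5V(V')^2}{\nu^4}+O(\|V\|^5)\Big]+O(\omega^2). \tag{2.6}$$

*If also $\omega=\kappa=s=0$, then $f^1=i\mu(V)$ and $f^2=\partial_\theta[\mu(V)]$.*

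*Proof.* (a) Parity in $V$ follows from the symmetry $\psi(x,y)\mapsto-\psi(x,\pi-y)$ of (1.1). Differentiating the equations in a parameter produces sources controlled by (2.3), at the cost of finitely many $\theta$-derivatives. The decay in $s$ follows from (2.3), (2.5) and $s\varphi=\partial_t\varphi-\omega\varphi_\theta$.

(b) Use the symmetry $\psi(x,y)\mapsto-\psi(-x,y+\pi)$, valid when $\beta=0$.

(c) For $k=\beta=0$ we have $\chi=\operatorname{Re}(\xi e^{iy})$, where

$$\omega\xi'+(\nu+iV)\xi=\nu,\qquad \mathcal G=\tfrac12\operatorname{Im}(\bar\xi\xi').$$

Substituting $\xi=\nu(\nu+iV)^{-1}+i\omega\nu V'(\nu+iV)^{-3}+O(\omega^2)$ gives (2.6). At $\omega=\kappa=s=0$, $\varphi$ is the derivative of $\chi$ with respect to a constant shift of $V$. This gives $f^1$ and $f^2$. ∎

### 2.2. Eddy viscosity and nonresonance

From now on, assume (1.3) and $0.9w\le\omega\le1.1w$. Then $k,w\le\varepsilon$ and $\beta\le\varepsilon^2$. Moreover,

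$$\varrho:=k^2\varepsilon^2/w\le\delta .$$

Define the eddy viscosity $m(\kappa,s)$ by $f|_{V=0}=i\kappa(m-\nu)$. It is holomorphic and bounded, and it is real for real $\kappa,s$ when $\beta=0$. Appendix A shows that

$$m=\frac{-\varepsilon^2+3\kappa^2-2s^2}{\sqrt2}+s+O\big((\varepsilon+|\kappa|+|s|)^3\big)\qquad(\kappa,s\text{ small}), \tag{2.7}$$

$$\operatorname{Re}m\ge c_0\min(1,\kappa^2+|s|^2)-C\varepsilon^2\qquad(\kappa\in\mathbb R,\ \operatorname{Re}s\ge0). \tag{2.8}$$

The mode $e^{\lambda t+iz\theta}$, which we call the *site* $z$, has $\kappa=kz$ and $s=\lambda+i\omega z$. Put

$$\sigma_z=\lambda+i\Big(\omega z-\frac wz\Big),\qquad d_z=\sigma_z+\kappa^2m(\kappa,s),\qquad q_z=k^2\varepsilon^2|z|(1+|z|).$$

Thus $d_z$ is the symbol of (2.1) linearized at the Kolmogorov flow. The quantity $q_z$ will bound the coupling to the wave.

**Lemma 2.3.** *Let $\operatorname{Re}\lambda\ge-w$. Let $z\neq0$ be real, or complex with $|z|\ge1/2$ and $|\operatorname{Im}z|\le1/100$. Then*

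$$|d_z|\ge c_0\big(|\sigma_z|+|\kappa|^2\min(1,|\kappa|^2)\big)-C\big(q_z+k^2w|z|+(\operatorname{Re}\sigma_z)_-\big). \tag{2.9}$$

*Call $z$ $\tau$-nonresonant if $|\sigma_z|\ge\tau w(|z|+|z|^{-1})$ and $(\operatorname{Re}\sigma_z)_-\le c_0|\sigma_z|/(2C)$. For fixed $\tau>0$, such sites satisfy*

$$|d_z|\gtrsim|\sigma_z|,\qquad q_z=o(1)|d_z|. \tag{2.10}$$

*Proof.* For $|\kappa|$ below a small constant, (2.7) and the boundedness of $m$ give

$$d_z=\sigma_z+\tfrac3{\sqrt2}\kappa^4+O\big(|\kappa|^2(\varepsilon^2+|s|+|\kappa|^3)\big).$$

Here $|\kappa|^2|s|\le|\kappa|^2|\sigma_z|+k^2w|z|$ and $|\arg\kappa^4|<1/10$. This proves (2.9) for such $\kappa$.

For larger $|\kappa|$, (2.8) and continuity give $\operatorname{Re}(\kappa^2m)\gtrsim|\kappa|^2$. Combining this with $|d_z|\ge|\sigma_z|-C|\kappa|^2$ proves (2.9) again.

Finally, since $c|\kappa|=w|z|$, Young's inequality gives

$$\varepsilon^2|\kappa|^2\le\varepsilon^2(1+c^{-2/3})\big(w|z|+|\kappa|^2\min(1,|\kappa|^2)\big).$$

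The prefactor is $o(1)$ by (1.3). Since $q_z\lesssim\varepsilon^2|\kappa|^2+\varrho w$, (2.10) follows. ∎

### 2.3. Construction of the waves: proof of Theorem 1.1

Let $\widetilde{\mathcal G}$ be $\mathcal G$ minus its linear part, so that $\widetilde{\mathcal G}$ is at least cubic in $V$. With $\lambda=0$, equation (2.1) for $v=V(\theta)$ reads

$$d_nV_n=ik^2n\,\widetilde{\mathcal G}(V)_n. \tag{2.11}$$

We seek $V=A\cos\theta+W$, where $|A|\le2\varepsilon$ and $W$ contains only odd harmonics $|n|\ge3$. Since $\widetilde{\mathcal G}$ is odd, $\widetilde{\mathcal G}(V)$ contains only odd harmonics.

The sites $|n|\ge3$ are $\frac12$-nonresonant, so $\varepsilon^2k^2n^2/|d_n|=o(1)$. The definition of $\mathcal G$ costs one $\theta$-derivative, and (2.11) costs another. The factor $n^2$ just estimated accounts for both. Hence the equations with $|n|\ge3$ define a contraction, and determine $W=W(A,\omega)$ with $\|W\|_{10}=o(\varepsilon)$. Using $|d_n|\gtrsim w$ instead, we obtain

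$$\|W\|_9\lesssim\varrho\varepsilon. \tag{2.12}$$

The remaining equation is

$$F(A,\omega):=d_1+k^2\mathcal N(A,\omega)=0,\qquad \mathcal N=-2i\,\widetilde{\mathcal G}(V)_1/A .$$

We claim that

$$\operatorname{Re}\mathcal N=\frac{A^2}{\sqrt2}+o(\varepsilon^2),\qquad \operatorname{Im}\mathcal N=-\omega A^2+\frac{3k^2A^4}{2(3\omega-w/3)}+o\big(\varepsilon^2(w+\varrho)\big). \tag{2.13}$$

First set $W=0$. At $k=\beta=0$ and $\nu=1/\sqrt2$, the cubic part of (2.6) is

$$2\sqrt2\,V^2V'-\omega\big(8V^2V''+20V(V')^2\big)+O(\omega^2).$$

For $V=A\cos\theta$, its first harmonic is $-(A^3/\sqrt2)\sin\theta+\omega A^3\cos\theta+O(\omega^2A^3)$. This contributes $A^2/\sqrt2-i\omega A^2$ to $\mathcal N$. By Lemma 2.2(b), the imaginary part vanishes when $\omega=\beta=0$, for all $k,\nu,A$. Its error is therefore $O(\varepsilon^3\omega+\varepsilon^2\beta)=o(\varepsilon^2w)$.

Next, (2.11) and (2.12) give

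$$V_3=-\frac{3\sqrt2\,k^2A^3}{4d_3}+o(\varrho\varepsilon),\qquad d_3=i(3\omega-w/3)+o(w).$$

The contribution of $W$ to $\mathcal N$ is $\sqrt2AV_3+o(\varrho\varepsilon^2)$. This proves (2.13).

The same estimates hold for the analytic continuations of $\operatorname{Re}\mathcal N$ and $\operatorname{Im}\mathcal N$ to complex $|A|\le2\varepsilon$. Hence (2.13) may be differentiated in $A$.

Since $\operatorname{Im}m(k,i\omega)=O(w)$, formulas (2.7) and (2.13) give

$$k^{-2}\operatorname{Re}F=\frac{A^2-a^2+2(\omega^2-w^2)}{\sqrt2}+o(\varepsilon^2),\qquad \operatorname{Im}F=\omega-w+o(w).$$

For a small fixed $\tau$, the Poincaré–Miranda theorem gives a zero of $F$ in the rectangle $|A-a|\le\tau a$, $|\omega-w|\le\tau^2w$. At that zero, $\omega=w(1+o(1))$ and $A=a(1+o(1))$. This proves Theorem 1.1. ∎

For later use, put $r=k^2A^2/\sqrt2$, so that $r=o(w)$. Inserting (2.7) in $\operatorname{Im}F=0$ gives

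$$\omega-\frac{w}{1+k^2}=o(r). \tag{2.14}$$

## 3. Stability of Rossby wave trains

### 3.1. The reduced spectral problem

Consider a perturbation on $\mathbb T_N$ whose large-scale velocity is $e^{\lambda t}\sum x_ze^{iz\theta}$, with $z\in N^{-1}\mathbb Z\setminus\{0\}$. For $\operatorname{Re}\lambda\ge-1/10$, Section 2.1 determines its small-scale part uniquely and holomorphically in $\lambda$.

Put $g=f-f|_{V=0}=\sum g_je^{ij\theta}$, and define $g^1,g^2$ similarly. The eigenvalue problem is then equivalent, with multiplicities, to $T(\lambda)x=0$, where

$$T_{z,z'}=d_z\mathbf 1_{z=z'}-ikz\,g_{z-z'}(kz',\lambda+i\omega z').$$

Since $V(\theta+\pi)=-V(\theta)$ and $f$ is even in $V$, we have $g_j=0$ for odd $j$. The problem thus splits over the classes of $z$ modulo $2$, and we consider one class at a time.

**Lemma 3.1.** *With $j=z-z'$, we have*

$$|T_{z,z'}-d_z\mathbf 1_{j=0}|\lesssim q_ze^{-5|j|}. \tag{3.1}$$

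*If $z,z'$ are bounded and $|\lambda|\lesssim w$, then*

$$T_{z,z'}=(d_z+2rz^2)\mathbf 1_{j=0}+rz^2\mathbf 1_{|j|=2}+o(r). \tag{3.2}$$

*For real $|\kappa|\le1$, we have $T_{z,z}-d_z=-i\kappa^2g_0^1-ik\kappa g_0^2$, where $g_0^1=O(\varepsilon^2)$ and*

$$g^1_0=i\sqrt2A^2+O\big(\varepsilon^2(o(1)+|\kappa|+|s|)\big),\qquad |g_0^2|\lesssim\frac{\varepsilon^2(|\kappa|+w+\varrho)}{1+|s|}. \tag{3.3}$$

*Proof.* By Lemma 2.2(a), $\|g\|_7\lesssim\varepsilon^2\min(1,|\kappa|+k)$. This gives (3.1).

By Lemma 2.2(c), for $|\kappa|\le1$ and up to errors $O(\varepsilon^2(\varepsilon+|\kappa|+|s|))$,

$$g^1=2\sqrt2\,iV^2,\qquad g^2=2\sqrt2\,(V^2)' .$$

Since $V^2=\frac12A^2(1+\cos2\theta)+o(\varepsilon^2)$, we obtain (3.2) and the formula for $g_0^1$.

By Lemma 2.2(b), $g_0^2$ vanishes when $\kappa=\omega=\beta=0$ and $W=0$. Lemma 2.2(a) and (2.12) give the last bound. ∎

By (3.1), the estimates (2.9) and (2.10) also hold with $T_{z,z}$ in place of $d_z$.

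Suppose that all sites of a class are $\tau$-nonresonant, apart from one or two bounded ones. The nonresonant unknowns can then be eliminated by a Neumann series, either in $\ell^\infty$ or in the norm $\sup e^{|z|}|x_z|$. This changes the remaining entries by $o(r)$ and preserves holomorphy. We call this step *elimination*.

### 3.2. Estimate on possible unstable eigenvalues

In this subsection we assume that $\Gamma\ge\eta$, $D\ge\eta$ and $\operatorname{Re}\lambda\ge0$, and that sites are real. The last two terms of $D$ sum to at most $1/8$, so $c\ge a$. Consequently $\varrho=w\varepsilon^2/c^2\lesssim w$.

**3.2.1. Resonant and short waves are damped on average.**

**Lemma 3.2.** *There is $\tau_0=\tau_0(\eta)\in(0,1/20]$ with the following property. If $|z|\ge1/\tau_0$ or $|\sigma_z|\le\tau_0w(1+|z|^{-1})$, then*

$$\operatorname{Re}T_{z,z}\ge\operatorname{Re}\lambda+\kappa^2\big(c_0\min(1,\kappa^2+|s|^2)-C\varepsilon^2\big) \tag{3.4}$$

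*and*

$$\operatorname{Re}T_{z,z}\gtrsim\varepsilon^2\kappa^2 .$$

*Proof.* Either hypothesis gives $w/|z|\lesssim|s|+w$, that is, $kw\lesssim|\kappa|(|s|+w)$. For $|\kappa|\le1$, (3.3) then gives

$$|k\kappa g_0^2|\lesssim\varepsilon^2\kappa^2\Big(k+\frac{|s|+w}{1+|s|}\Big).$$

Thus $T_{z,z}-d_z=O(\varepsilon^2\kappa^2)$. For $|\kappa|\ge1$, the same bound follows from (3.1).

Now (2.8) yields (3.4). This proves the second inequality when $|\kappa|+|s|\ge K_0\varepsilon$, for a large constant $K_0$.

If $|\kappa|+|s|\le K_0\varepsilon$, then (2.7) and (3.3) give

$$\sqrt2\,\kappa^{-2}\operatorname{Re}T_{z,z}\ge2a^2-\varepsilon^2+3k^2z^2+2(\operatorname{Im}s)^2-o(\varepsilon^2).$$

Under either hypothesis, $(\operatorname{Im}s)^2\ge w^2/z^2-C\tau_0K_0^2\varepsilon^2$. Define

$$Q(z)=\varepsilon^{-2}\big(2a^2-\varepsilon^2+3k^2z^2+2w^2z^{-2}\big). \tag{3.5}$$

Then $\min Q=\Gamma\ge\eta$, so it suffices to take $\tau_0$ small. ∎

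**3.2.2. Unstable eigenvalues are sidebands.**

**Proposition 3.3.** *Fix $\zeta_1>0$ and let $\delta$ be small. Suppose that $T(\lambda)x=0$ has a nonzero solution tending to zero at infinity. Then $|\lambda|\le\zeta_1w$, and the class is $1+\zeta+2\mathbb Z$ with $|\zeta|\le\zeta_1$.*

*Proof.* Write

$$\operatorname{Im}\sigma_z=\omega\,\frac{(z-z_0)(z-z_1)}{z},\qquad z_1<0<z_0,\qquad z_0z_1=-\frac w\omega .$$

By the symmetry $(\lambda,z)\mapsto(\bar\lambda,-z)$, we may assume $z_0\ge|z_1|$. Put $\vartheta_z=q_z/|T_{z,z}|$. By (3.1), each row of the equation gives

$$|x_z|\lesssim\vartheta_z\sum_{j\ne0}e^{-5|j|}|x_{z-j}|. \tag{3.6}$$

We choose a large constant $K$, then a large constant $Z$, and finally $\delta$. Step 1 treats $z_0\le Z$. Steps 2 and 3 exclude $z_0>Z$.

*Step 1: bounded frequencies.* Let $z_0\le Z$, and take $\tau$ small in terms of $Z$, $\tau_0$ and $\zeta_1$. Call a site resonant if it is not $\tau$-nonresonant.

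A resonant site lies within $O(\tau)$ of $z_0$ or $z_1$, with constants depending on $Z$. There are thus at most two, and they are bounded and bounded away from zero. If one exists, then $|\lambda|\lesssim w$ and Lemma 3.2 applies to it.

At all other sites, (2.10) and (3.6) give $|x_z|\le o(1)\max|x|$. The maximum is therefore attained at a resonant site $z$, where $|T_{z,z}|\gtrsim r$.

The nonresonant sites contribute $o(r)\max|x|$ to row $z$. By (3.2), so does the other resonant site, unless it lies at distance exactly $2$. Hence $z_0-z_1=2+O(\tau)$.

Since $z_0z_1=-1+o(1)$, the resonant sites are $\zeta\pm1$ with $\zeta=O(\sqrt\tau)$. It follows that $|\lambda|\lesssim\sqrt\tau\,w$, which gives the conclusion.

*Step 2: localization at high frequencies.* Let $z_0>Z$. Choose a site $\hat z$ with $|\hat z-z_0|\le1$, and put

$$\kappa_0=kz_0,\qquad M=\kappa_0^2\varepsilon^2/w .$$

For $|z|\ge1$ we have $|\sigma_z|\ge\omega|z-z_0|/2$. We distinguish three kinds of sites.

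- *Far sites* have $|z|\ge1$ and $|z-\hat z|>z_0/2$. They satisfy $|\sigma_z|\gtrsim w(z_0+|z|)$. By (2.10), $\vartheta_z=o(1)$ and $\vartheta_z\lesssim\varrho z^2/z_0$.

- There is at most one *exceptional site* $z_*$, with $0<|z_*|<1$. If $|\sigma_{z_*}|\le\tau_0w(1+|z_*|^{-1})$, the factorization of $\operatorname{Im}\sigma_z$ gives $|z_*|\gtrsim1/z_0$, and Lemma 3.2 applies. Otherwise $z_*$ is $\tau_0$-nonresonant. In both cases, $\vartheta_{z_*}\lesssim z_0$.

- *Near sites* have $|z-\hat z|\le z_0/2$. They satisfy $q_z\lesssim wM$, and Lemma 3.2 applies to them.

If $\kappa_0\ge K\varepsilon$ or $\operatorname{Re}\lambda\ge KwM$, then (3.4) gives $\vartheta_z\lesssim1/K$ at all near sites. In that case, set $\mathcal W=\emptyset$.

Otherwise, (1.3) gives

$$M\le K\delta z_0,\qquad wM\le K^2\varepsilon^4, \tag{3.7}$$

and we set $\mathcal W=\{|z-\hat z|\le KM\}$. At near sites outside $\mathcal W$, (2.9) gives $\vartheta_z\lesssim M/|z-\hat z|\le1/K$.

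Let $X=\max_{\mathcal W}|x_z|$, with $X=0$ if $\mathcal W$ is empty. For a large integer $n_0$, define the weights

$$\rho_z=\exp\big(3\min\{(|z-\hat z|-KM)_+,\,n_0\}\big).$$

Let $Y$ be the supremum of $\rho_z|x_z|$ outside $\mathcal W$, with the term at $z_*$ divided by $Kz_0$.

By (3.6), the term at $z_*$ is $O((X+Y)/K)$. At any other site outside $\mathcal W$,

$$\rho_z|x_z|\lesssim\vartheta_z\big(X+Y+Kz_0e^{-2|z-z_*|}Y\big). \tag{3.8}$$

At near sites, $Kz_0e^{-2|z-z_*|}\le1$ for $Z$ large. At far sites, $\vartheta_zKz_0e^{-2|z-z_*|}\lesssim K\varrho$. Thus $Y\le(X+Y)/2$, and so $Y\le X$.

If $\mathcal W$ is empty, this gives $x=0$. Otherwise, let $n_0\to\infty$. With constants now depending on $K$ but not on $Z$, we obtain

$$|x_z|\lesssim e^{CM-2|z-\hat z|}X\quad\text{for all }z, \tag{3.9}$$

$$|x_z|\lesssim Me^{CM-2|z-\hat z|}X\quad\text{for near }z\ne\hat z. \tag{3.10}$$

Indeed, (3.10) follows from (3.9) if $KM\ge1$. If $KM<1$, then $\mathcal W=\{\hat z\}$, and it follows from (3.8).

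*Step 3: averaging at high frequencies.* Let $R=\min(z_0/4,\,1/(10\omega))$. By (3.7), $M=o(R)$. We can therefore make $R/(1+M)$ as large as we wish. Define

$$u(\theta)=\sum_{|n|\le R/2}x_{\hat z+n}e^{in\theta},\qquad p(\theta,z)=\sum_jT_{z+j,z}e^{ij\theta}-i\omega(z-\hat z).$$

The symbol $p$ is holomorphic on $|z-\hat z|\le R$. On this disc, $|\kappa|\lesssim\varepsilon$ and $|s|\lesssim\omega R$. By (2.7) and (3.1),

$$|p(\theta,z)-\sigma_{\hat z}|\lesssim wR/z_0^2+wM+\varepsilon^2\omega R\lesssim\gamma\,\omega R,\qquad\gamma:=Z^{-2}+o(1).$$

Its Taylor coefficients at $\hat z$ therefore satisfy $|p_n(\theta)|\lesssim\gamma\omega R^{1-n}$ for $n\ge1$.

Now apply $T$ to the truncation of $x$ that defines $u$. Since $Tx=0$, the result involves only entries that connect a retained site to a discarded one. By (3.1) and (3.9),

$$\omega u'+\sum_{n\ge0}p_n(\theta)(-i\partial_\theta)^nu=O\big(\omega Me^{CM-R/2}X\big). \tag{3.11}$$

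Write $p_0=T_{\hat z,\hat z}+\omega\Phi'$, where $\Phi$ is periodic with mean zero. On the strip $|\operatorname{Im}\theta|\le1$, estimates (3.1), (3.9) and (3.10) give

$$|\Phi|+|\Phi'|\lesssim M,\qquad|u|\lesssim e^{CM}X,\qquad|u'|\lesssim Me^{CM}X .$$

Put $E=\max_{\mathbb R}|e^\Phi u|$. Then $X\le\max_{\mathbb R}|u|\le e^{CM}E$. By the three-lines theorem,

$$|e^\Phi u|\lesssim e^{CM|\operatorname{Im}\theta|}E .$$

If $M\ge1$, apply Cauchy's inequality to $u$ on circles of radius $\min(1,n/M)$, using $|\Phi'|\lesssim M$. If $M\le1$, apply it to $u'$ on circles of radius $1$. In both cases, for real $\theta$ and $n\ge1$,

$$|e^\Phi u^{(n)}|\lesssim M\big(C(M+n)\big)^{n-1}E. \tag{3.12}$$

Directly from (3.10), we also have

$$|e^\Phi u^{(n)}|\lesssim M(R/2)^{n-1}e^{CM}E. \tag{3.13}$$

Use (3.12) for $n$ up to a small fixed multiple of $R$, and (3.13) for larger $n$. The terms with $n\ge1$ in (3.11), multiplied by $e^\Phi$, then sum to $O(\gamma\omega ME)$. Hence

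$$\omega(e^\Phi u)'+T_{\hat z,\hat z}\,e^\Phi u=O\big((\gamma+e^{CM-R/2})\,\omega ME\big).$$

Multiply by $\overline{e^\Phi u}$ and take real parts at a point where $|e^\Phi u|=E$. The derivative term drops out, while $\operatorname{Re}T_{\hat z,\hat z}\gtrsim\omega M$ by Lemma 3.2.

For $Z$ large and $\delta$ small, this forces $E=0$. Then $X=0$, and so $x=0$, a contradiction. ∎

### 3.3. Connection to the indices: proof of Theorem 1.2

We now drop the assumptions on $\Gamma$ and $D$.

**3.3.1. The sideband matrix.** Let $|\zeta|\le\zeta_0$ and $|\lambda|\le\zeta_0w$, where $\zeta,\lambda$ are complex and $\zeta_0$ is a small constant. All sites of $1+\zeta+2\mathbb Z$ other than $z_\pm=\zeta\pm1$ are $\frac12$-nonresonant. Eliminate them, and divide row $z_\pm$ by $1+k^2z_\pm^2$. This gives a holomorphic $2\times2$ matrix $\mathcal M(\lambda,\zeta)$.

Put

$$\Omega(z)=\omega z-\frac{w}{z(1+k^2z^2)}.$$

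By (2.7) and (3.2), the diagonal entries of $\mathcal M$ are

$$\lambda+i\Omega(z)+rz^2\Big(2+\frac{3k^2z^2-\varepsilon^2-2s^2}{A^2}\Big)+o(r),\qquad z=z_\pm, \tag{3.14}$$

and the off-diagonal entries are $rz_\pm^2+o(r)$.

Write $\Omega(\zeta\pm1)=\Omega_o(\zeta)\pm\Omega_e(\zeta)$, with $\Omega_o$ odd and $\Omega_e$ even. Set

$$\ell=\frac{\lambda+i\Omega_o(\zeta)}r,\qquad B=\frac{\Omega(1)-\Omega_e(\zeta)}r=\frac wr\,\zeta^2\big(1+O(\zeta^2+k^2)\big).$$

By (2.14), $\Omega(1)=o(r)$. With $S=\operatorname{diag}(1,-1)$ and $b=3k^2/a^2$, we obtain

$$\mathcal M/r=\ell I-iBS+H(\lambda,\zeta),$$

where

$$H=\begin{pmatrix}z_+^2&0\\0&z_-^2\end{pmatrix}\begin{pmatrix}1+b(z_+^2-1)&1\\1&1+b(z_-^2-1)\end{pmatrix}+O\Big(\frac{w^2}{a^2}\Big(|\zeta|+\frac{|\lambda|}w\Big)\Big)+o(1). \tag{3.15}$$

We need $H(0,0)$ more precisely. At $\lambda=\zeta=0$, $T$ is the derivative of the traveling-wave equation (2.11). By translation invariance, elimination reduces that equation to $V_1F(2|V_1|,\omega)=0$. Differentiating at $V_1=A/2$ gives

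$$H(0,0)=\begin{pmatrix}h&h\\\bar h&\bar h\end{pmatrix},\qquad h=\frac{k^2A\,\partial_A\mathcal N}{2r(1+k^2)} .$$

By (2.13), $h=1+o(1)$ and

$$\frac wr\operatorname{Im}h=-\frac{2c^2}{a^2}+\frac94+o(1)\Big(1+\frac{c^2}{a^2}\Big). \tag{3.16}$$

**3.3.2. The critical eigenvalue.** Treat $B$ temporarily as an independent variable, with $\lambda=r\ell-i\Omega_o(\zeta)$. For $(\zeta,B)$ in a fixed small polydisc, (3.15) and Rouché's theorem show that $\det(\ell I-iBS+H)$ has exactly one zero $\ell(\zeta,B)$ with $|\ell|\le1/2$. This zero is simple and depends holomorphically on $(\zeta,B)$, and $\ell(0,0)=0$.

For real arguments, the reality of (1.1) gives $\ell(-\zeta,B)=\overline{\ell(\zeta,B)}$. Cauchy's estimates therefore yield, uniformly,

$$\operatorname{Re}\ell=\ell_1B+\ell_2B^2+\ell_3\zeta^2+O(|B|^3+|B|\zeta^2+\zeta^4).$$

To find $\ell_1$ and $\ell_2$, set $\zeta=0$ and note that

$$\det\big(\ell I-iBS+H(0,0)\big)=\ell^2+2\ell\operatorname{Re}h-2B\operatorname{Im}h+B^2 .$$

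The difference $H(r\ell,0)-H(0,0)$ is holomorphic, is $o(1)$, and vanishes at $\ell=0$. Hence

$$\ell_1=(1+o(1))\operatorname{Im}h,\qquad\ell_2=-\tfrac12+o(1).$$

To find $\ell_3$, set $B=0$. The explicit matrix in (3.15) has trace $2+O(\zeta^2)$ and determinant $(2b-4b^2)\zeta^2+O(\zeta^4)$. Hence

$$\ell_3=-(b-2b^2)+O(w^2/a^2)+o(1).$$

Here $w^2/a^2=k^2c^2/a^2=o(c^2/a^2)$. Substituting the actual value of $B$ and using (3.16), we arrive at

$$\operatorname{Re}\ell=-\zeta^2\Big[D+\Big(1+\frac{c^2}{a^2}\Big)\big(o(1)+O(\zeta^2+B)\big)\Big]-B^2\Big[\frac12+o(1)+O(B)\Big]. \tag{3.17}$$

**3.3.3. Stability.** Suppose $\Gamma\ge\eta$ and $D\ge\eta$. Then $D\gtrsim1+c^2/a^2$. By (3.17), there is $B_1>0$ such that $\operatorname{Re}\ell<0$ for small real $\zeta\ne0$ with $B\le B_1$.

Let $P$ be the $2\times2$ matrix with all entries equal to $1$. For $|\zeta|\le\zeta_1$ and $|\lambda|\le\zeta_1w$, we have $H=P+O(\zeta_1)+o(1)$. Consider a zero of $\det\mathcal M$ in this region with $\zeta$ real and $\operatorname{Re}\lambda\ge0$.

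- Suppose $B\le B_1$. For $B_1$ and $\zeta_1$ small, $-\ell$ is close to an eigenvalue $0$ or $2$ of $P$. Since $\operatorname{Re}\ell\ge0$, it follows that $\ell=\ell(\zeta,B)$. Hence $\zeta=0$ and $\lambda=0$, and this zero is simple.

- Suppose $B\ge B_1$. The eigenvalues $1\pm\sqrt{1-B^2}$ of $P-iBS$ have real parts bounded below, and they separate as $B\to\infty$. Thus $(\ell I-iBS+P)^{-1}$ is uniformly bounded on $\operatorname{Re}\ell\ge0$. For $\zeta_1$ small, there is no zero.

Proposition 3.3 excludes all other eigenvalues with $\operatorname{Re}\lambda\ge0$. None of these estimates depends on $N$. This proves part 1.

**3.3.4. Instability.** If $D\le-\eta$, then $c/a$ is bounded. By (3.17), $\operatorname{Re}\ell>0$ for all sufficiently small $\zeta\ne0$. Taking $\zeta=1/N$ proves instability.

Suppose instead that $\Gamma\le-\eta$. The function $Q$ of (3.5) satisfies $Q(1)\ge\eta$ and $\min Q=\Gamma$. Moving its minimum point into $[1/C,C]$ raises its value by $O(C^{-2})$. Moreover, $Q$ is uniformly Lipschitz on that interval.

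There is therefore an interval $I\subset[1/C,C]$, of length bounded below, on which $Q\le-\eta/4$. After shrinking $I$, we may assume that $z+1/z$ stays a fixed distance from $2\mathbb Z$ on $I$.

For $z\in I$ and $\lambda=-i\Omega(z)+O(r)$, all other sites of $z+2\mathbb Z$ are then $\tau$-nonresonant, with $\tau=\tau(\eta)$. Elimination gives, as in (3.14), the scalar equation

$$\lambda+i\Omega(z)+rz^2\frac{\varepsilon^2}{a^2}Q(z)+o(r)=0 .$$

By Rouché's theorem, it has a root with $\operatorname{Re}\lambda>0$. Since $I$ meets $N^{-1}\mathbb Z$ for all large $N$, part 2 follows. ∎

### 3.4. The limit $\beta\to0$: proofs of the corollaries

*Proof of Corollary 1.3.* The interval $[3\beta/\varepsilon,4\beta/\varepsilon]$ contains a multiple $k$ of $2\pi/L$. For this $k$,

$$\varepsilon/4\le w\le\varepsilon/3,\qquad k\le\varepsilon/25,\qquad c\ge6 .$$

Hence $a^2\ge\frac34\varepsilon^2$ and $\Gamma\ge\frac12$, while $D\ge\frac12$ for small $\varepsilon$. Apply Theorem 1.2 with $\eta=\frac12$. ∎

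*Proof of Corollary 1.4.* In all the stated ranges, $k^2\le\varepsilon_0\varepsilon^2/\eta^2$, $c\ge\eta^2\varepsilon$ and $w\le\varepsilon/(\sqrt2+\eta)$. For small $\varepsilon_0$, the parameters are therefore admissible, with a smaller value of $\eta$. As $\varepsilon_0\to0$,

$$\frac{a^2}{\varepsilon^2}=1-\frac{2w^2}{\varepsilon^2}+o(1),\qquad\Gamma=1-\frac{4w^2}{\varepsilon^2}+o(1),\qquad D=\frac94\Big(\frac{\varepsilon^2}{a^2}\frac{k_R^4}{k^4}-1\Big)+o(1).$$

We always have $a\le\varepsilon$, and $a/\varepsilon\to1$ when $k\ge k_R$. Theorem 1.2 now gives all three assertions. ∎

## Appendix A. The eddy viscosity

We use the three-term recurrence of Meshalkin and Sinai [MS]. Let $V=0$, and let $\kappa\ne0$ be real. Write the perturbed stream function as $e^{i\kappa x+st}\sum\phi_ne^{iny}$, with $\phi_0=1/(i\kappa)$.

Put $K_n=\kappa^2+n^2$ and $\Sigma_n=s+\nu K_n-i\beta\kappa/K_n$. For $n\ne0$,

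$$K_n\Sigma_n\phi_n+\frac\kappa2\big[(K_{n-1}-1)\phi_{n-1}-(K_{n+1}-1)\phi_{n+1}\big]=0 .$$

Uniqueness gives $\phi_{-n}=(-1)^n\phi_n$, and so $f=\kappa\phi_1$.

Let $(\tilde\phi_n)_{n\ge2}$ solve the equations with $n\ge2$ and $\tilde\phi_1=1$. This system is coercive. Indeed, multiplying by $(K_n-1)\overline{\tilde\phi_n}$, summing and taking real parts gives

$$\sum_{n\ge2}K_n(K_n-1)\operatorname{Re}\Sigma_n\,|\tilde\phi_n|^2=-\frac{\kappa^3}2(K_2-1)\operatorname{Re}\tilde\phi_2 .$$

Hence $\mathfrak h:=-\kappa(K_2-1)\tilde\phi_2/(2K_1)$ has nonnegative real part, and $\mathfrak h=O(\kappa^4)$ for $|\kappa|\le1$. The equation with $n=1$ now yields

$$m=\nu-\frac{1-\kappa^2}{2(1+\kappa^2)(\Sigma_1+\mathfrak h)} .$$

Taylor expansion gives (2.7), which extends to complex $\kappa$ because $m$ is holomorphic and bounded.

To prove (2.8), let $\operatorname{Re}s\ge0$. For $|\kappa|\ge1$, the formula gives $\operatorname{Re}m\ge\nu$. For $|\kappa|\le1$, the bound $\operatorname{Re}(\Sigma_1+\mathfrak h)\ge\nu$ gives

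$$\operatorname{Re}m\ge\frac{\kappa^2}{2\nu}-\frac{\varepsilon^2}{\sqrt2}.$$

Also $m=\nu-\frac1{2(\nu+s)}+O(\kappa^2+\beta)$, so that

$$\operatorname{Re}m\ge c_0\min(1,|s|^2)-C(\kappa^2+\varepsilon^2).$$

A convex combination of the last two inequalities proves (2.8).
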